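\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Maximal operators and radial Fourier multipliers]{A Short Proof of the Characterization of Maximal Operators Associated with Radial Fourier Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25}

\begin{abstract}
We give a short proof of Kim's characterization of the maximal operators, generated by radial multipliers compactly supported away from the origin, that map $L^{p',q'}_{rad}$ to $L^{p'}_{rad}$. The proof covers the full range of exponents and Hankel multipliers in every real dimension $d>1$. Once the multiplier is removed by H\"older's inequality, the theorem comes down to the bound $v*v\les v$ for $v(x)=(1+|x|)^{-\beta}$, $\beta>1$. We also prove the companion theorem for nonradial functions, with a shortened proof of the inequality of Heo, Nazarov, and Seeger on which it depends.
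\end{abstract}
\maketitle

\section{Introduction}
Let $m$ be a bounded measurable function supported in $[\frac12,2]$. On $\R^d$, define
\[
\widehat{T_mf}(\xi)=m(|\xi|)\hat f(\xi),\qquad M_mf(x)=\sup_{t>0}|T_{m(\cdot/t)}f(x)|,
\]
and let $K$ be the convolution kernel of $T_m$. Garrig\'os and Seeger \cite{GS} discovered that, for $1<p<\frac{2d}{d+1}$, the boundedness of $T_m$ on the space $L^p_{rad}$ of radial $L^p$ functions is decided by the size of $K$ alone. They treated $M_m$ for the same exponents in \cite{GSM}. Heo, Nazarov, and Seeger \cite{HNS} removed the restriction to radial functions from the first result when $p<\frac{2(d-1)}{d+1}$. For the dual exponents, Kim \cite{Kim} characterized the boundedness of $M_m$ as follows. Here $L^{p,q}$ is the Lorentz space.

\begin{thm}[\cite{Kim}]\label{thm:radial}
Let $d\ge2$, $1<p<\frac{2d}{d+1}$, and $p\le q\le\infty$. Then
\[
\norm{M_m}_{L^{p',q'}_{rad}\to L^{p'}_{rad}}\approx\norm{K}_{L^{p,q}}.
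\]
In particular, $M_m$ has a bounded extension between these spaces exactly when $K\in L^{p,q}$.
\end{thm}

\begin{thm}[\cite{Kim}]\label{thm:full}
Let $d\ge4$, $1<p<\frac{2(d-1)}{d+1}$, and $p\le q\le\infty$. Then
\[
\norm{M_m}_{L^{p',q'}\to L^{p'}}\approx\norm{K}_{L^{p,q}}.
\]
\end{thm}

Our main purpose is to give a simpler proof of Theorem \ref{thm:radial}. The proof in \cite{Kim} dualizes to functions with values in $L^1([1,2])$, and uses results of \cite{GS} to replace $\norm{K}_{L^{p,q}}$ by a weighted Lorentz norm of the one-dimensional Fourier transform of $m$. It then splits the operator into three parts according to the relative size of two radii. Each part has its own estimate, and two of them need a further interpolation argument.

None of these steps is needed if the multiplier is removed first. Let $A_sf(x)$ be the mean, over the sphere of radius $s$ about $x$, of a smooth frequency localization of $f$ to an annulus (see \eqref{eq:A}). Convolution with $K$ is a superposition of the $A_s$, and H\"older's inequality in $s$ leads to the inequality
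\begin{equation}\label{eq:key}
\int_0^\infty\norm{A_sf}_{L^P}^P\,s^{d-1}ds\les\norm{f}_{L^P}^P,
\end{equation}
which involves no multiplier, supremum, or Lorentz space. On radial functions $A_s$ has an explicit kernel. With it, \eqref{eq:key} follows in a few lines and without any decomposition, for all $\frac{2d}{d-1}<P<\infty$. For general functions, \eqref{eq:key} is a dual form of the main inequality of \cite[Section 3]{HNS}.

\begin{theorem}[\cite{HNS}]\label{thm:HNS}
Let $d\ge4$ and $\frac{2(d-1)}{d-3}<P<\infty$. Then \eqref{eq:key} holds for all $f\in L^2(\R^d)\cap L^\infty(\R^d)$.
\end{theorem}

Theorem \ref{thm:HNS} is quoted in \cite{Kim} to obtain Theorem \ref{thm:full}. We prove it in the last section, so that both characterizations rest only on textbook facts. That section is not needed for Theorem \ref{thm:radial}.

Several ingredients are borrowed. The passage from \eqref{eq:key} to $M_m$ is the dual of the argument for Theorem \ref{thm:full} in \cite[Section 2]{Kim}, which builds on \cite[Sections 5 and 9]{HNS}. Our kernel estimate is the smooth case of \cite[Proposition 3.1]{GS}, and it is also recorded in a remark in \cite[Section 3]{HNS}. For radial $f$, \eqref{eq:key} is a local smoothing inequality of the kind studied by M\"uller and Seeger \cite{MS} (see also \cite{CCS}), and we claim no novelty for its statement. The bound $v*v\les v$ is the classical sufficient condition for a weighted Lebesgue space to be a convolution algebra \cite{Wer}. Our contribution to Theorem \ref{thm:radial} is to combine these in a way that replaces the multiplier-dependent analysis of \cite[Sections 4 and 5]{Kim} by the computation in Section \ref{sec:radial}.

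Section \ref{sec:hankel} states the Hankel version of Theorem \ref{thm:radial} and divides its proof into two statements. These are proved in Sections \ref{sec:radial} and \ref{sec:reduction}, after the kernel estimate of Section \ref{sec:kernel}. Section \ref{sec:HNS} contains the proof of Theorem \ref{thm:HNS}. We write $A\les B$ if $A\le CB$, where $C$ depends only on the dimension, the exponents, and fixed cutoff functions, and $A\approx B$ if $A\les B\les A$.

\section{Hankel multipliers}\label{sec:hankel}
Let $d>1$ be real. Put
\[
a=\tfrac{d-1}{2},\qquad d\mu(r)=r^{2a}dr,\qquad \jb{x}=1+|x|,\qquad B(x)=x^{-\frac{d-2}2}J_{\frac{d-2}2}(x).
\]
The Bessel function $B$ is smooth on $[0,\infty)$, $B(0)>0$, and its classical asymptotics can be written as
\begin{equation}\label{eq:bessel}
B(x)=e^{ix}b_+(x)+e^{-ix}b_-(x),\qquad |b_\pm^{(j)}(x)|\le C_j\jb{x}^{-a-j}\quad(x\ge0,\ j\ge0).
\end{equation}
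(For $x\ge 1$, this is read off from Hankel's formula \cite[\S\S6.12, 7.2]{Wat}, by which $B(x)$ is the real part of $c_de^{ix}x^{-a}\int_0^\infty e^{-y}y^{a-1}(1+\frac{iy}{2x})^{a-1}dy$. Near $0$ it only expresses the smoothness of $B$.)

The Hankel transform $\h f(\rho)=\int_0^\infty B(\rho r)f(r)\,d\mu(r)$ is a unitary involution of $L^2(\mu)$ with a real symmetric kernel, so $\int fg\,d\mu=\int\h f\,\h g\,d\mu$. For functions on $\R_+=(0,\infty)$ we set $T_mf=\h[m\h f]$ and define $M_m$ as before.

\begin{thm}[\cite{Kim}]\label{thm:hankel}
Let $d>1$, $1<p<\frac{2d}{d+1}$, and $p\le q\le\infty$. Then
\[
\norm{M_m}_{L^{p',q'}(\mu)\to L^{p'}(\mu)}\approx\norm{\h m}_{L^{p,q}(\mu)}.
\]
\end{thm}

If $d$ is an integer, the Fourier transform of $f(|\cdot|)$ is $(2\pi)^{d/2}\h f(|\cdot|)$. Thus the two meanings of $T_m$ agree on radial functions, and $K=(2\pi)^{-d/2}\h m(|\cdot|)$. Theorem \ref{thm:hankel} therefore contains Theorem \ref{thm:radial}.

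From now on $X$ is either $(\R_+,\mu)$ or $(\R^d,dx)$, and $P=p'$, $Q=q'$. All operators act on $f\in L^2(X)\cap L^\infty(X)$. This class is dense in $L^{P,Q}(X)$ for $2<P<\infty$ and $Q\le P$, so a bound for the sublinear operator $M_m$ on it gives the bounded extension.

Fix a smooth real function $\eta$, supported in $[\frac14,8]$ and equal to $1$ on $[\frac12,4]$, and define
\begin{equation}\label{eq:A}
A_sf=T_{\eta B(s\cdot)}f,\qquad s\ge0.
\end{equation}
On $\R^d$, this is $B(0)$ times the spherical mean of radius $s$ of $T_\eta f$. We prove the following two statements.

\begin{prop}\label{prop:radial}
If $X=\R_+$, then \eqref{eq:key} holds for $\frac{2d}{d-1}<P<\infty$.
\end{prop}

\begin{lem}\label{lem:reduction}
Let $P_0\ge2$, and suppose that \eqref{eq:key} holds on $X$ for every $P\in(P_0,\infty)$. Then, for these $P$ and $1\le Q\le P$,
\[
\norm{M_m}_{L^{P,Q}(X)\to L^P(X)}\approx\norm{\h m}_{L^{p,q}(\mu)}.
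\]
\end{lem}

Lemma \ref{lem:reduction} gives Theorem \ref{thm:hankel} when combined with Proposition \ref{prop:radial}, and Theorem \ref{thm:full} when combined with Theorem \ref{thm:HNS}.

We use two standard facts about Lorentz spaces (see \cite[Chapter 4]{BS} and \cite[Chapter V]{SW}). The first is H\"older's inequality with its converse: for $1<p<\infty$ and $1\le q\le\infty$, $\norm{g}_{L^{p,q}}$ is comparable to the supremum of $|\int gf|$ over simple $f$ with $\norm{f}_{L^{p',q'}}\le1$. The second is the Marcinkiewicz theorem: a linear operator of restricted weak types $(p_1,p_1)$ and $(p_2,p_2)$ maps $L^{p,q}$ to $L^{p,q}$ for $1\le p_1<p<p_2<\infty$ and $1\le q<\infty$.

\section{Kernel estimate}\label{sec:kernel}
On $\R_+$ we have $A_sf(r)=\int_0^\infty D(r,s,u)f(u)\,d\mu(u)$, where
\[
D(r,s,u)=\int_0^\infty\eta(\rho)B(r\rho)B(s\rho)B(u\rho)\,d\mu(\rho).
\]
For every $N>0$ and all $r,s,u\ge0$,
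\begin{equation}\label{eq:kernel}
|D(r,s,u)|\le C_N\big(\jb r\jb s\jb u\big)^{-a}\sum_{\pm,\pm}\jb{u\pm r\pm s}^{-N}.
\end{equation}
Indeed, \eqref{eq:bessel} writes $D$ as a sum of eight integrals with phases $\rho(\pm u\pm r\pm s)$. On the support of $\eta$ we have $|\partial_\rho^j[b_\pm(r\rho)]|\les r^j\jb r^{-a-j}\le\jb r^{-a}$, and likewise for $s$ and $u$. Repeated integration by parts in $\rho$ gives \eqref{eq:kernel}.

We record two consequences, which for integer $d$ are obvious because $\eta(|\cdot|)$ is a Schwartz function. First, $\h\eta=B(0)^{-2}D(0,0,\cdot)$ decreases rapidly. Second, $T_\eta=B(0)^{-1}A_0$ is bounded on $L^\infty$, since $\jb u\le\jb r\jb{u-r}$ gives
\[
\int_0^\infty|D(r,0,u)|\,d\mu(u)\les\int_{\R}\jb{u-r}^{a-N}du\les1\qquad(N=a+2).
\]

\section{Proof of Proposition \ref{prop:radial}}\label{sec:radial}
Let $v(x)=\jb x^{-\beta}$ on $\R$, with $\beta=a(P-2)$. The condition $P>\frac{2d}{d-1}$ says precisely that $\beta>1$, that is, $v\in L^1(\R)$. One of $|y|$ and $|x-y|$ is at least $|x|/2$, so $v(y)v(x-y)\les v(x)[v(y)+v(x-y)]$. Integrating in $y$ gives $v*v\les v$.

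Put $g(u)=\jb u^{-a}u^{2a}|f(u)|$. By \eqref{eq:kernel} with $N=\beta$,
\[
|A_sf(r)|\les\big(\jb r\jb s\big)^{-a}\sum_{\pm,\pm}\int_0^\infty v(u\pm r\pm s)g(u)\,du.
\]
Since $v\in L^1$ and $r^{2a}\jb r^{-aP}\le v(r)$, H\"older's inequality yields
\[
|A_sf(r)|^P\,r^{2a}s^{2a}\les v(r)v(s)\sum_{\pm,\pm}\int_0^\infty v(u\pm r\pm s)g(u)^P\,du.
\]
Integrate in $r$ and $s$. As $v$ is even, we obtain
\[
\int_0^\infty\norm{A_sf}_{L^P(\mu)}^P\,d\mu(s)\les\int_0^\infty(v*v*v)\,g^P\,du\les\int_0^\infty v\,g^P\,du.
\]
Finally, $v(u)g(u)^P=(u/\jb u)^{2a(P-1)}|f(u)|^Pu^{2a}\le|f(u)|^Pu^{2a}$. \qed

\section{Proof of Lemma \ref{lem:reduction}}\label{sec:reduction}
Let $\kappa=\h m\in L^2(\mu)$.

\subsection{The lower bound}
For a simple function $f$ on $\R_+$, the identity $m=\eta m$ gives
\[
\Big|\int\kappa f\,d\mu\Big|=\Big|\int\eta\,m\,\h f\,d\mu\Big|=\Big|\int\h\eta\;T_mf\,d\mu\Big|\le\norm{\h\eta}_{L^p(\mu)}\norm{T_mf}_{L^P(\mu)}.
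\]
Hence $\norm{\kappa}_{L^{p,q}}\les\norm{T_m}_{L^{P,Q}\to L^P}\le\norm{M_m}_{L^{P,Q}\to L^P}$. For $X=\R^d$, apply this to radial functions.

\subsection{The upper bound}
Let $n$ be any bounded multiplier supported in $[\frac12,4]$. For each $x\in X$,
\begin{equation}\label{eq:rep}
T_nf(x)=\int_0^\infty\h n(s)\,A_sf(x)\,d\mu(s).
\end{equation}
To see this, let $g_x(\rho)$ be $B(x\rho)\h f(\rho)$ on $\R_+$, and $(2\pi)^{-d}\int_{S^{d-1}}e^{i\rho x\cdot\omega}\hat f(\rho\omega)\,d\omega$ on $\R^d$. Then $g_x\in L^2(\mu)$, $T_nf(x)=\int n\eta g_x\,d\mu$, and $A_sf(x)=\h[\eta g_x](s)$. So \eqref{eq:rep} is Plancherel's identity.

Let $Y=\Z\times\R_+$, with the product of counting measure and $\mu$. Define
\[
L_k=T_{\eta(2^{-k}\cdot)},\qquad f_k=(L_kf)(2^{-k}\cdot),\qquad Uf(x,k,s)=A_sf_k(2^kx).
\]
Write $t=2^k\tau$ with $1\le\tau<2$. Rescaling and \eqref{eq:rep} give
\[
T_{m(\cdot/t)}f(x)=T_{m(\cdot/\tau)}f_k(2^kx)=\int_0^\infty\tau^d\kappa(\tau s)\,Uf(x,k,s)\,d\mu(s).
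\]
By H\"older's inequality in $s$, we can bound all $t$ at once:
\begin{equation}\label{eq:pointwise}
M_mf(x)\les\norm{\kappa}_{L^{p,q}(\mu)}\norm{Uf(x,\cdot)}_{L^{P,Q}(Y)}.
\end{equation}

The map $f\mapsto(L_kf)_k$ is bounded from $L^2(X)$ to $L^2(X\times\Z)$ by Plancherel's theorem, and from $L^\infty(X)$ to $L^\infty(X\times\Z)$ by Section \ref{sec:kernel} and scaling. It is therefore bounded on $L^P$ by the Riesz--Thorin theorem. Together with \eqref{eq:key}, this gives
\[
\norm{Uf}_{L^P(X\times Y)}^P\les\sum_k2^{-kd}\norm{f_k}_{L^P}^P=\sum_k\norm{L_kf}_{L^P}^P\les\norm f_{L^P}^P.
\]
This holds for all $P\in(P_0,\infty)$, so $U$ maps $L^{P,Q}(X)$ to $L^{P,Q}(X\times Y)$ by the Marcinkiewicz theorem.

Finally, recall that $\norm F_{L^{P,Q}}^Q=P\int_0^\infty\lambda^{Q-1}\operatorname{meas}\{|F|>\lambda\}^{Q/P}d\lambda$. Since $Q\le P$, Minkowski's inequality in $L^{P/Q}(X)$ applies to this integral and shows that
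\[
\big\lVert\,\norm{Uf(x,\cdot)}_{L^{P,Q}(Y)}\big\rVert_{L^P(X)}\le\norm{Uf}_{L^{P,Q}(X\times Y)}\les\norm f_{L^{P,Q}(X)}.
\]
With \eqref{eq:pointwise}, this proves the lemma. \qed

The proof of Theorems \ref{thm:radial} and \ref{thm:hankel} is now complete.

\section{Proof of Theorem \ref{thm:HNS}}\label{sec:HNS}
We follow the strategy of \cite{HNS}: balance the measure of a support against an $L^2$ norm, and estimate the latter by grouping the radii into intervals and bounding scalar products. As in \cite{KimQ}, we use a single density threshold that depends on the level $\lambda$. The simplification is that one maximal open set replaces the discretization, the covering arguments, and the separate treatment of comparable and incomparable radii.

\subsection{Reduction to a restricted weak type inequality}
Here $d\ge4$, so $a>1$. Let $\psi=\Delta^d\psi_0$, where $\psi_0\ge0$ is a nonzero smooth radial function supported in $\{|x|\le\frac18\}$. Then $|\hat\psi(\xi)|\les|\xi|^a$, and $\hat\psi(\xi)\ne0$ for $0<|\xi|\le8$. Let $\sigma_r$ be the uniform probability measure on $\{|x|=r\}$, so that $\hat\sigma_r(\xi)=B(r|\xi|)/B(0)$. For $z=(y,r)\in\R^d\times\R_+$, put $d\nu(z)=dy\,d\mu(r)$ and
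\[
F_z=\psi*\sigma_r(\cdot-y),\qquad \Sigma_z=\{x:\big||x-y|-r\big|\le\tfrac18\},\qquad Sh=\int h(z)F_z\,d\nu(z).
\]
The function $F_z$ is supported in $\Sigma_z$ and is bounded in $L^1$ and $L^2$ uniformly in $z$. In particular, $S$ maps $L^1(\nu)$ to $L^1$.

The transpose of $S$ sends $f$ to $\psi*\sigma_r*f(y)$. Also $A_rf=\psi*\sigma_r*\phi*f$, where $\phi$ is the Schwartz function with $\hat\phi=B(0)\eta(|\cdot|)/\hat\psi$. By duality it suffices to show that $S$ maps $L^p(\nu)$ to $L^p$ for $1<p<p_0:=\frac{2a}{a+1}=\frac{2(d-1)}{d+1}$. By the Marcinkiewicz theorem, this follows from
\begin{equation}\label{eq:weak}
|\{|S\chi_E|>\lambda\}|\les\lambda^{-p_0}\nu(E)
\end{equation}
for sets $E$ of finite measure. The $L^1$ bound gives \eqref{eq:weak} for $\lambda\le1$. So let $\lambda>1$, and put $L=\lambda^{2/(a+1)}>1$. Note that $L^{-a}=L\lambda^{-2}=\lambda^{-p_0}$.

\subsection{The exceptional set}
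For open $V\subset\R^d$, let $E(V)=\{z\in E:\Sigma_z\subset V\}$. Among the open sets satisfying
\[
L^a|\Omega|\le\nu(E(\Omega)),
\]
choose one that is maximal under inclusion. Zorn's lemma applies: the empty set qualifies, and so does the union of a chain, since each compact subset of the union lies in a member of the chain. Let $G=E\setminus E(\Omega)$. Then
\begin{equation}\label{eq:packing}
\nu(G\cap E(V))\le L^a|V|\qquad\text{for every open }V.
\end{equation}
Otherwise $V\not\subset\Omega$, and $\nu(E(\Omega\cup V))\ge\nu(E(\Omega))+\nu(G\cap E(V))\ge L^a|\Omega\cup V|$ would contradict maximality.

We have $|\Omega|\le L^{-a}\nu(E)$, and $S\chi_E=S\chi_G$ outside $\Omega$. By Chebyshev's inequality, \eqref{eq:weak} reduces to
\begin{equation}\label{eq:L2}
\norm{S\chi_G}_2^2\les L\,\nu(G).
\end{equation}

\subsection{Proof of \eqref{eq:L2}}
For $j\ge0$, let $G_j=G\cap\{jL\le r<(j+1)L\}$ and $g_j=S\chi_{G_j}$. Since $|\hat\psi\hat\sigma_r|\les r^{-a}$, Plancherel's theorem and the Cauchy--Schwarz inequality give
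\[
\norm{g_j}_2\les\int_{jL}^{(j+1)L}\norm{\chi_G(\cdot,r)}_2\,r^a\,dr\le\big(L\,\nu(G_j)\big)^{1/2}.
\]
Separating $g_0$ and expanding the square of the remaining sum, we get
\[
\norm{S\chi_G}_2^2\les\sum_j\norm{g_j}_2^2+\sum_{1\le i\le j-2}\Big|\int g_ig_j\Big|\les L\,\nu(G)+\int_GI(z)\,d\nu(z).
\]
Here, for $z=(y,r)$, $I(z)$ is the $\nu$-integral of $|\int F_zF_w|$ over all $w=(y',s)\in G$ such that $L\le s\le r-L$ and $\Sigma_w$ meets $\Sigma_z$. It remains to show that $I(z)\les L$.

For such $w$, put $u=|y-y'|$ and $\delta=\min(s,u)$. Since the shells meet, $u\ge r-s-\frac14\ge\frac12(r-s)$. Hence $L/2\le\delta\le r$ and $r\le3\max(s,u)$. By Plancherel's theorem, polar coordinates, and $|B(x)|\les x^{-a}$,
\[
\Big|\int F_zF_w\Big|=c_d\Big|\int_0^\infty|\hat\psi(\rho e_1)|^2B(r\rho)B(s\rho)B(u\rho)\,d\mu(\rho)\Big|\les(rsu)^{-a}\les r^{-2a}\delta^{-a}.
\]
Moreover, every $x\in\Sigma_w$ satisfies
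\[
\big||x-y|-r\big|\le\min\big(2s+\tfrac38,\ u+(r-s)+\tfrac18\big)\le4\delta.
\]
The first bound in the minimum holds because $\Sigma_w$ has diameter $2s+\frac14$ and meets $\Sigma_z$, and the second is the triangle inequality.

Now let $\ell\in\{L,2L,4L,\dots\}$ with $\ell\le2r$. All $w$ with $\ell/2\le\delta<\ell$ lie in $G\cap E(V)$ for the single open set $V=\{x:||x-y|-r|<4\ell\}$, and $|V|\les\ell r^{2a}$. By \eqref{eq:packing}, they form a set of $\nu$-measure $O(L^a\ell r^{2a})$. Since $a>1$,
\[
I(z)\les\sum_\ell L^a\ell^{1-a}\les L.
\]
This proves \eqref{eq:L2}, and with it Theorems \ref{thm:HNS} and \ref{thm:full}. \qed

\end{document}
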